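\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\So}{{\mathcal S}}
\newcommand{\Uo}{{\mathcal U}}
\newcommand{\DR}{{\mathcal D}^{1,2}(\R^N)}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\par\medskip}

\title{A short proof of the existence of subsonic traveling waves for
nonlinear Schr\"odinger equations on a nonzero background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mari\c s states that defocusing nonlinear Schr\"odinger equations
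with nonzero conditions at infinity have axially symmetric traveling waves of
finite energy, at every subsonic speed and in every dimension $N\geq 3$.
We give a short self-contained proof, under the original hypotheses, which is
the same in all dimensions. It rests on an elementary formula for the momentum.
It needs no lifting, no regularization, no analysis of dichotomy and no
Pohozaev identity.
\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{nls}
i\frac{\p\Phi}{\p t}+\Delta\Phi+F(|\Phi|^2)\Phi=0\qquad\mbox{in }\R^N\times\R,
\end{equation}
where $F$ is real-valued and $|\Phi|$ tends to a positive constant at spatial
infinity. Problems of this kind describe superfluids, Bose--Einstein condensates
and dark solitons. The standard examples are the Gross--Pitaevskii (GP) equation,
with $F(s)=1-s$, and the cubic-quintic equation. In the defocusing case one can
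choose units so that the constant is $1$, $F(1)=0$ and $F'(1)=-1$. Sound then
propagates with speed $v_s=\sqrt2$. With $V(s)=\int_s^1F(\tau)\,d\tau$, the energy
and the first component of the momentum of $\Phi=1+u$ are
\[
E(u)=\int_{\R^N}|\nabla u|^2+V(|1+u|^2)\,dx,\qquad
Q(u)=\int_{\R^N}\langle i\p_1u,u\rangle\,dx ,
\]
where $\langle z,w\rangle=\mathrm{Re}(z\overline w)$ and $\p_1=\p/\p x_1$.

\medskip

{\bf Traveling waves and earlier work.}
The function $\Phi(x,t)=1+u(x_1-ct,x_2,\dots,x_N)$ solves (\ref{nls}) exactly when
\begin{equation}\label{tw}
-ic\,\p_1u+\Delta u+F(|1+u|^2)(1+u)=0\qquad\mbox{in }\R^N.
\end{equation}
Such a wave has {\it finite energy} if $\nabla u\in L^2(\R^N)$ and
$V(|1+u|^2)\in L^1(\R^N)$. The computations of Jones, Putterman and Roberts
\cite{JR,JPR} predicted finite energy waves for all $c\in(0,v_s)$.
Supersonic waves were excluded in \cite{Gr,M08}. For (GP), waves of small speed
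were constructed in \cite{BS,BOS,Ch}. Minimizing the energy at fixed momentum
gives further waves, but does not prescribe their speed \cite{BGS,CM}.

The whole interval $(0,v_s)$ was covered for $N\geq3$ by Mari\c s \cite{M13}, who
minimized $E+cQ$ under a Pohozaev constraint. His proof extends $Q$ to the energy
space, which need not be a vector space. It then develops a regularization by
minimization and uses it to exclude vanishing and dichotomy, with separate
arguments for $N=3$ and $N\geq4$. Symmetry is deduced from a general theorem on
minimizers.

The work closest to ours is that of Baldelli, Bieganowski and Mederski \cite{BBM}.
For $N\geq4$, and under a slightly weaker growth condition, they obtain waves as
optimizers of a Sobolev-type inequality, and they avoid the study of dichotomy.
They still rely on the momentum, the regularization and the test functions of
\cite{M13}, and they leave open whether their method applies when $N=3$.
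A related minimization for $N\geq4$, also based on the regularization, is studied by
Duan \cite{Du}. For (GP), Bellazzini and Ruiz \cite{BR} gave another proof in
dimension three, using a mountain pass on slabs, the monotonicity trick and a
compactness theorem for solutions. They also obtained almost every subsonic speed
in the plane, and Gui, Lai, Qin and Wei \cite{GLQW} recently obtained all of them.

Our purpose is to prove the theorem of \cite{M13} in a few pages, for all
$N\geq 3$ at once.

\medskip

{\bf Main results.} The hypotheses on $F$ are those of \cite{M13}.

\medskip

{\bf A1.} $F\in C([0,\infty),\R)$ is of class $C^1$ near $1$, with $F(1)=0$ and $F'(1)=-1$.

\smallskip

{\bf A2.} $|F(s)|\leq C(1+s^{p_0})$ on $[0,\infty)$, for some $C>0$ and $p_0<\frac2{N-2}$.

\smallskip

{\bf A3.} $F(s)\leq-Cs^{\alpha_0}$ for all large $s$, for some $C,\alpha_0>0$.

\begin{Theorem}[{\cite[Theorem 1.1]{M13}}]\label{main}
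Let $N\geq3$ and $0<c<\sqrt2$, and let $F$ satisfy (A1) and (A2). Then (\ref{tw})
has a nonconstant solution $u$ of finite energy. It is axially symmetric about
$Ox_1$, belongs to $W^{2,q}_{loc}(\R^N)$ for every $q\in[1,\infty)$, and tends to $0$
at infinity.
\end{Theorem}

\begin{Corollary}[{cf.\ \cite[Corollary 1.2]{M13}}]\label{cor}
The same conclusion holds if (A2) is replaced by (A3) or, more generally, by the
condition that $F(s_0)\leq-c^2/4$ for some $s_0>1$.
\end{Corollary}

The corollary covers (GP) and the cubic-quintic equation in all dimensions $N\geq3$.
As in \cite{M13}, it follows by truncation and the maximum principle. Note first that
if $u$ solves (\ref{tw}), then $\varphi=e^{-icx_1/2}(1+u)$ solves
\begin{equation}\label{gauge}
\Delta\varphi+\Big(F(|\varphi|^2)+\frac{c^2}4\Big)\varphi=0 .
\end{equation}
Now apply Theorem \ref{main} to $\tilde F(s)=F(\min(s,s_0))$, which satisfies (A1) and
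(A2). For the resulting solution, the open set $\Omega=\{|\varphi|^2>s_0\}$ is bounded,
$|\varphi|^2=s_0$ on $\p\Omega$, and
\[
\Delta|\varphi|^2=2|\nabla\varphi|^2-2\Big(F(s_0)+\frac{c^2}4\Big)|\varphi|^2\geq0
\qquad\mbox{in }\Omega .
\]
Hence $\Omega$ is empty and $|1+u|^2\leq s_0$. On $[0,s_0]$ the nonlinearities $F$ and
$\tilde F$ coincide, and so do their potentials. This proves the corollary.

The paper \cite{M13} also shows that its waves minimize $E+cQ$ under the Pohozaev
constraint and that minimizing sequences are compact up to invariances. These facts
are not part of Theorem \ref{main}, and we neither use nor reprove them.

\medskip

{\bf Notation and function spaces.}
From now on $N\geq3$, $0<c<\sqrt2$, and (A1), (A2) hold. We write
$x=(x_1,x')\in\R\times\R^{N-1}$, and $\nabla'$, $\Delta'$ act on $x'$. A function is
axially symmetric if it is invariant under the action of $O(N-1)$ on $x'$. We denote
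by $\So$ the space of axially symmetric functions in $C_c^\infty(\R^N,\C)$.
With $2^*=\frac{2N}{N-2}$, let $\DR$ be the space of $u\in L^{2^*}(\R^N,\C)$ such that
$\nabla u\in L^2$. Integrals with no indicated domain are over $\R^N$.

For $z\in\C$ put
\[
W(z)=V(|1+z|^2),\qquad f(z)=F(|1+z|^2)(1+z).
\]
Then $W\in C^1(\C)$ and $dW(z)\zeta=-2\langle f(z),\zeta\rangle$. We may assume $p_0>0$, so that
$p:=2p_0+2\in(2,2^*)$. The hypotheses give
\begin{equation}\label{taylor}
V(1+t)=\Big(\frac12+o(1)\Big)t^2\qquad\mbox{as }t\to0,
\end{equation}
\begin{equation}\label{growth}
|f(z)|\leq C(1+|z|^{p-1}),\qquad |W(z)|\leq C(1+|z|^p).
\end{equation}
Following \cite{M13}, we split $E+cQ=A+B_c$, where
\[
A(u)=\int|\nabla'u|^2\,dx,\qquad
B_c(u)=\int|\p_1u|^2\,dx+cQ(u)+\int W(u)\,dx .
\]
The functionals $Q$ and $B_c$ will be evaluated only on $C_c^\infty(\R^N,\C)$.

\medskip

{\bf Ideas of the proof and outline.}
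The main obstacle is that $Q$ is quadratic in $u$, whereas $W$ vanishes on the whole
circle $|1+z|=1$. It is known that the momentum density should be taken modulo
$x_1$-derivatives, and \cite{M13} does this with a cut-off and a lifting.
In Section 2 we subtract a different derivative. What remains is $\p_1\mathrm{Im}\,u$
multiplied by the horizontal distance from $1+u$ to the unit circle, and this can be
estimated pointwise. The resulting inequality (\ref{key}) replaces the
regularization procedure.

In Section 3 we take a minimizing sequence in $\So$ for $A^{N-1}|B_c|^{3-N}$ on the set
$\{B_c<0\}$. For $N\geq4$ this is the quotient of \cite{BBM}. We use its scale
invariance to normalize the error term in (\ref{key}). This gives boundedness and
nonvanishing together, also when $N=3$. A nonzero weak limit is then found by the
standard arguments of Lions \cite{L82,L84}.

In Section 4 we show that this limit solves (\ref{tw}) after a dilation. We do not need
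to know that it is a minimizer: it suffices to add compactly supported perturbations to
the sequence. This device goes back to Brezis and Lieb \cite{BL} and is also used in
\cite{BBM}. A degenerate multiplier is excluded by a version of \cite[Lemma 6.4]{M13}.
We keep the reduction to an ordinary differential equation made there, and conclude by
a shorter argument. Section 5 contains the usual bootstrap.

Apart from textbook facts on Sobolev spaces and the maximum principle, the only
result we quote is the interior elliptic estimate (\ref{cz}).

\section{The momentum}

For $z=a+ib$ with $a,b\in\R$, define
\[
g(z)=1+a-\sqrt{(1-b^2)_+}\,.
\]
When $|b|\leq1$, this is the signed horizontal distance from $1+z$ to the right half of
the unit circle.

\begin{Lemma}\label{mom}
We have $W(z)=(2+o(1))\,g(z)^2$ as $z\to0$, and
\begin{equation}\label{Qg}
Q(u)=-2\int g(u)\,\p_1(\mathrm{Im}\,u)\,dx\qquad\mbox{for all }u\in C_c^\infty(\R^N,\C).
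\end{equation}
\end{Lemma}

\begin{proof}
For $|b|\leq1$,
\[
|1+z|^2-1=(1+a)^2-(1-b^2)=g(z)\big(1+a+\sqrt{1-b^2}\,\big).
\]
The last factor tends to $2$ as $z\to0$, so the first assertion follows from (\ref{taylor}).

Write $u=a+ib$. Then $\langle i\p_1u,u\rangle=b\,\p_1a-a\,\p_1b$, whence
$Q(u)=-2\int a\,\p_1b\,dx$. The difference $g(u)-a$ is a continuous function of $b$ alone.
If $H$ is the primitive of that function with $H(0)=0$, then $(g(u)-a)\p_1b=\p_1(H(b))$ and
$H(b)\in C^1_c(\R^N)$. This term has integral zero, which proves (\ref{Qg}).
\end{proof}

\begin{Lemma}\label{coercive}
There are $\e,\delta,C_0>0$ such that every $u\in C_c^\infty(\R^N,\C)$ satisfies
\begin{equation}\label{key}
B_c(u)\geq\e\int|\p_1u|^2+|W(u)|\,dx-C_0M(u),
\qquad\mbox{where }M(u)=\int_{\{|u|>\delta\}}|u|^p\,dx .
\end{equation}
\end{Lemma}

\begin{proof}
Since $c<\sqrt2$, we can fix $\e\in(0,1)$ with $c^2<2(1-\e)^2$. By (\ref{Qg}) and Young's
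inequality,
\[
B_c(u)\geq\int\e|\p_1u|^2+W(u)-\frac{c^2}{1-\e}\,g(u)^2\,dx .
\]
By Lemma \ref{mom} there is $\delta>0$ such that
$(1-\e)W(z)\geq\frac{c^2}{1-\e}g(z)^2\geq0$ for $|z|\leq\delta$. For $|z|>\delta$, both $|W(z)|$
and $g(z)^2$ are at most a constant times $|z|^p$. Hence, for a suitable $C_0$,
\[
W(z)-\frac{c^2}{1-\e}\,g(z)^2\geq\e|W(z)|-C_0|z|^p\,\mathbf 1_{\{|z|>\delta\}}
\qquad\mbox{for all }z\in\C,
\]
and (\ref{key}) follows.
\end{proof}

\section{The variational framework}

Let $\Uo=\{u\in\So\;|\;B_c(u)<0\}$.

\begin{Lemma}\label{nonempty}
The set $\Uo$ is not empty.
\end{Lemma}

\begin{proof}
For $w\in C_c^\infty(\R,\C)$ let
$\beta(w)=\int_\R|w'|^2+c\langle iw',w\rangle+W(w)\,ds$.
Take a smooth real function $\theta$ equal to $0$ on $(-\infty,0]$ and to $2\pi$ on $[1,\infty)$, and
put $w(s)=e^{i\theta(s/L)}-1$. Then $W(w)=0$ and
$\int_\R\langle iw',w\rangle\,ds=\int_\R\langle iw',1+w\rangle\,ds=-2\pi$. Thus
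\[
\beta(w)=\frac1L\int_\R|\theta'|^2\,ds-2\pi c,
\]
and we fix $L$ so large that $\beta(w)<0$.

Let $u(x)=\chi(x')w(x_1)$, where $\chi$ is smooth and radial, $0\leq\chi\leq1$, $\chi=1$ for
$|x'|\leq1-\tau$ and $\chi=0$ for $|x'|\geq1$. Then $u\in\So$ and
$B_c(u)=\int_{\{|x'|<1\}}\beta(\chi(x')w)\,dx'$. The integrand is bounded independently of $\tau$
and equals $\beta(w)$ for $|x'|\leq1-\tau$. So $B_c(u)<0$ when $\tau$ is small.
\end{proof}

We can therefore define
\[
J(u)=A(u)^{N-1}|B_c(u)|^{3-N}\quad\mbox{for }u\in\Uo,
\qquad m=\inf_{\Uo}J\in[0,\infty).
\]
Replacing $u$ by $u(x_1,x'/\sigma)$, with $\sigma>0$, multiplies $A$ by $\sigma^{N-3}$, and $B_c$ and $M$
by $\sigma^{N-1}$. It preserves $\Uo$ and $J$.

\begin{Lemma}\label{sequence}
We have $m>0$. Moreover, there are a sequence $(u_n)\subset\Uo$ with $J(u_n)\to m$ and an
axially symmetric function $u\in\DR$, $u\neq0$, such that $W(u)\in L^1(\R^N)$ and
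\begin{equation}\label{conv}
\nabla u_n\rightharpoonup\nabla u\ \mbox{ in }L^2(\R^N),\qquad
u_n\to u\ \mbox{ in }L^p_{loc}(\R^N)\mbox{ and a.e.}
\end{equation}
\end{Lemma}

\begin{proof}
{\it Step 1. Bounds.} Take $u_n\in\Uo$ with $J(u_n)\to m$. By (\ref{key}) we have
$M(u_n)>0$, so after a dilation in $x'$ we may assume that $M(u_n)=1$. Then (\ref{key}) reads
\begin{equation}\label{bound}
|B_c(u_n)|+\e\int|\p_1u_n|^2+|W(u_n)|\,dx\leq C_0 .
\end{equation}
Since $N\geq3$, it follows that
\begin{equation}\label{boundA}
A(u_n)^{N-1}=|B_c(u_n)|^{N-3}J(u_n)\leq C_0^{N-3}J(u_n).
\end{equation}
Thus $\nabla u_n$ is bounded in $L^2$ and, by Sobolev's inequality, $u_n$ is bounded in $L^{2^*}$.

\smallskip

{\it Step 2. Nonvanishing.} Let $w_n=(|u_n|-\delta/2)_+$. We have
$|\nabla w_n|\leq|\nabla u_n|$ and $w_n^2\leq(2/\delta)^{2^*-2}|u_n|^{2^*}$, so $w_n$ is bounded in
$H^1(\R^N)$, hence in $L^p(\R^N)$. Also $w_n\geq|u_n|/2$ where $|u_n|>\delta$. Tile $\R^N$ by unit
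cubes $K$ and use the embedding $H^1(K)\subset L^p(K)$ on each of them:
\[
2^{-p}=2^{-p}M(u_n)\leq\sum_K\|w_n\|^p_{L^p(K)}
\leq C\,\|w_n\|^2_{H^1(\R^N)}\,\sup_K\|w_n\|_{L^p(K)}^{p-2}.
\]
Hence there are $\gamma>0$ and unit cubes $K_n$ with $\int_{K_n}w_n^p\,dx\geq\gamma$.

The distance from $K_n$ to the axis $Ox_1$ is bounded. Otherwise, as $N-1\geq2$, rotations
about the axis would give arbitrarily many disjoint copies of $K_n$ for suitable $n$. By
symmetry each copy contributes at least $\gamma$ to $\int w_n^p\,dx$, which is bounded.
After translating $u_n$ in the $x_1$ direction, we may therefore assume that all the $K_n$
lie in a fixed ball.

\smallskip

{\it Step 3. The limit.} By Rellich's theorem, a subsequence satisfies (\ref{conv}) for some
axially symmetric $u\in\DR$. Since $|u_n|\geq w_n$, Step 2 shows that $u\neq0$. Fatou's lemma
and (\ref{bound}) give $W(u)\in L^1$. A nonzero function in $L^{2^*}(\R^N)$ cannot be independent of
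$x'$, so $0<A(u)\leq\liminf A(u_n)$. Now (\ref{boundA}) gives $m>0$.
\end{proof}

\section{The Euler--Lagrange equation}

For $u\in\DR$ and $v\in C_c^\infty(\R^N,\C)$ set
\[
\ell_A(v)=\int\sum_{j=2}^N\langle\p_ju,\p_jv\rangle\,dx,\qquad
\ell_B(v)=\int\langle\p_1u,\p_1v\rangle+\langle ic\,\p_1u-f(u),v\rangle\,dx .
\]
These real linear forms represent the distributions $-\Delta'u$ and
$-\p_1^2u+ic\,\p_1u-f(u)$. Note that $f(u)\in L^1_{loc}$ by (\ref{growth}).

\begin{Lemma}\label{nondeg}
If $u\in\DR$ and $u\neq0$, then neither $\ell_A$ nor $\ell_B$ is identically zero.
\end{Lemma}

\begin{proof}
If $\ell_A=0$, then $|\xi'|^2\,\widehat{\nabla u}(\xi)=0$. As $\widehat{\nabla u}\in L^2$, we get
$\nabla u=0$, and so $u=0$. Now suppose that $\ell_B=0$. We show again that $u=0$.

\smallskip

{\it Step 1. Restriction to lines.} For almost every $x'$, the function $\psi=1+u(\cdot,x')$
satisfies $\psi-1\in L^{2^*}(\R)$, $\psi'\in L^2(\R)$ and
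\begin{equation}\label{ode}
\psi''-ic\psi'+F(|\psi|^2)\psi=0\qquad\mbox{in }{\mathcal D}'(\R).
\end{equation}
This follows from Fubini's theorem, on testing $\ell_B=0$ with products $v_1(x_1)v_2(x')$,
where $v_1$ runs through a countable dense set of test functions. Fix such an $x'$.
Then $\psi$ is uniformly continuous, so $\psi\to1$ at $\pm\infty$. Moreover $\psi\in C^2$ by
(\ref{ode}), and $\psi'\to0$ along some sequence tending to $+\infty$.

Let $\eta=|\psi|^2-1$. Taking the scalar product of (\ref{ode}) with $\psi'$ and with $i\psi$, we see
that $|\psi'|^2-V(1+\eta)$ and $2\langle\psi',i\psi\rangle-c\eta$ are constant. Both constants are zero,
by the behavior at infinity. Since $\eta'=2\langle\psi',\psi\rangle$ and
$\langle\psi',\psi\rangle^2+\langle\psi',i\psi\rangle^2=|\psi|^2|\psi'|^2$, we obtain
\begin{equation}\label{first}
(\eta')^2=G(\eta),\qquad\mbox{where }G(t)=4(1+t)V(1+t)-c^2t^2 .
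\end{equation}

{\it Step 2. A gap.} By (\ref{taylor}), $G(t)=(2-c^2+o(1))t^2$ as $t\to0$. Fix $r\in(0,1)$ such that
$0<G(t)\leq1$ for $0<|t|\leq r$. If $\eta\equiv0$, then $|\psi'|^2=V(1)=0$ and $\psi\equiv1$.
Otherwise $|\eta|$ attains a positive maximum. There $G(\eta)=0$, so the maximum exceeds $r$.
As $\eta\to0$ at infinity, $|\eta|$ must cross the interval $[r/2,r]$, and it does so with speed at
most $1$ by (\ref{first}). Hence the set $\{r/2\leq|\eta|\leq r\}$ has measure at least $r/2$.

Choose a nonnegative $\zeta\in C_c^\infty(\R\setminus\{0\})$ with $\zeta(t)=2/r$ for $r/2\leq|t|\leq r$,
and put
\[
\Theta(z)=\zeta(|1+z|^2-1),\qquad k(x')=\int_\R\Theta(u(x_1,x'))\,dx_1 .
\]
We have shown that, for almost every $x'$,
\begin{equation}\label{gap}
\mbox{either}\quad u(\cdot,x')\equiv0\ \mbox{ and }\ k(x')=0,\qquad\mbox{or}\quad k(x')\geq1 .
\end{equation}

{\it Step 3. Conclusion.} The function $\Theta$ is smooth, has compact support and vanishes
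near $0$. So $\Theta(u)$ is bounded, $|\nabla(\Theta(u))|\leq C|\nabla u|$, and both vanish outside a set
of finite measure. Thus $\Theta(u)\in W^{1,1}(\R^N)$, and therefore $k\in W^{1,1}(\R^{N-1})$.
Let $\Lambda$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
By (\ref{gap}), $\nabla(\Lambda(k))=\Lambda'(k)\nabla k=0$ a.e., so $\Lambda(k)$ is constant. Hence either
$k\geq1$ a.e.\ or $k=0$ a.e. The first case is impossible because $k$ is integrable. In the second,
(\ref{gap}) gives $u=0$.
\end{proof}

\begin{Proposition}\label{EL}
Let $u$ be given by Lemma \ref{sequence}. Then there is $\sigma>0$ such that
$u(x_1,\sigma x')$ solves (\ref{tw}) in ${\mathcal D}'(\R^N)$.
\end{Proposition}

\begin{proof}
{\it Step 1. There is no $v\in C_c^\infty(\R^N,\C)$ with $\ell_A(v)<0$ and $\ell_B(v)<0$.}
Suppose that there is one. Since $u$ is axially symmetric, averaging $v$ over $O(N-1)$ changes
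neither $\ell_A(v)$ nor $\ell_B(v)$. So we may assume that $v\in\So$.

Fix $t>0$. By (\ref{conv}) and (\ref{growth}), $W(u_n+tv)-W(u_n)$ converges to $W(u+tv)-W(u)$ in
$L^1(\mathrm{supp}\,v)$. Expanding the quadratic terms, and using
$\int\langle i\p_1v,u_n\rangle\,dx=\int\langle i\p_1u_n,v\rangle\,dx$, we find
\begin{align*}
\lim_{n\to\infty}\big[A(u_n+tv)-A(u_n)\big]&=2t\,\ell_A(v)+t^2A(v),\\
\lim_{n\to\infty}\big[B_c(u_n+tv)-B_c(u_n)\big]
&=2t\int\langle\p_1u,\p_1v\rangle+c\langle i\p_1u,v\rangle\,dx
+t^2\big(\|\p_1v\|_{L^2}^2+cQ(v)\big)\\
&\qquad+\int W(u+tv)-W(u)\,dx .
\end{align*}
By (\ref{growth}) and dominated convergence, the second limit equals $2t\,\ell_B(v)+o(t)$ as $t\to0$.
We can thus fix $t>0$ for which both limits are negative. Since $A(u_n)$ is bounded, there is
$\kappa\in(0,1)$ such that, for all large $n$,
\[
A(u_n+tv)\leq\kappa A(u_n)\qquad\mbox{and}\qquad B_c(u_n+tv)<B_c(u_n)<0 .
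\]
Then $u_n+tv\in\Uo$ and, because $3-N\leq0$,
\[
m\leq J(u_n+tv)\leq\kappa^{N-1}J(u_n)\longrightarrow\kappa^{N-1}m .
\]
This contradicts $m>0$.

\smallskip

{\it Step 2. Conclusion.} The range of the map $v\mapsto(\ell_A(v),\ell_B(v))$ is a linear subspace of
$\R^2$. By Step 1 it misses the open negative quadrant, and by Lemma \ref{nondeg} it is contained
in neither coordinate axis. It is therefore a line of negative slope: $\ell_B+\sigma^2\ell_A=0$ for
some $\sigma>0$. In other words,
\[
-ic\,\p_1u+\p_1^2u+\sigma^2\Delta'u+f(u)=0\qquad\mbox{in }{\mathcal D}'(\R^N),
\]
which is (\ref{tw}) for the function $u(x_1,\sigma x')$.
\end{proof}

\section{Regularity of the traveling waves}

We use the interior estimate for the Laplacian (\cite[Theorem 9.11]{GT}, applied to
mollifications). If $1<s<\infty$ and $\varphi,\Delta\varphi\in L^s(B(y,2))$, then
$\varphi\in W^{2,s}(B(y,1))$ and
\begin{equation}\label{cz}
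\|\varphi\|_{W^{2,s}(B(y,1))}\leq C(N,s)\big(\|\varphi\|_{L^s(B(y,2))}+\|\Delta\varphi\|_{L^s(B(y,2))}\big).
\end{equation}

\begin{Lemma}\label{reg}
If $u\in\DR$ solves (\ref{tw}) in ${\mathcal D}'(\R^N)$, then $u\in W^{2,q}_{loc}(\R^N)$ for all
$q\in[1,\infty)$, and $u(x)\to0$ as $|x|\to\infty$.
\end{Lemma}

\begin{proof}
Let $\varphi=e^{-icx_1/2}(1+u)$. By (\ref{gauge}) and (A2),
$|\Delta\varphi|\leq C(1+|\varphi|^{p-1})$. Call a finite exponent $q\geq2^*$ {\it good} if
$\sup_y\|\varphi\|_{L^q(B(y,1))}<\infty$. The exponent $2^*$ is good.

If $q$ is good, then $s=q/(p-1)$ lies in $(1,q)$, and (\ref{cz}) bounds $\varphi$ in $W^{2,s}(B(y,1))$
uniformly in $y$. Moreover
\[
\frac1s-\frac2N\leq\frac1q-\nu,\qquad\mbox{where }\ \nu=\frac2N-\frac{p-2}{2^*}>0 .
\]
By the Sobolev embedding, every finite $\tilde q\geq2^*$ with $1/\tilde q\geq1/q-\nu$ is good. After
finitely many steps, all finite exponents $q\geq2^*$ are good. So $\varphi$, and hence $u$, is bounded in
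$W^{2,q}(B(y,1))$ uniformly in $y$, for every finite $q$. In particular $u$ is Lipschitz on $\R^N$.
Being in $L^{2^*}(\R^N)$, it tends to $0$ at infinity.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Let $u$ and $\sigma$ be given by Lemma \ref{sequence} and Proposition \ref{EL}, and let
$U(x)=u(x_1,\sigma x')$. Then $U$ is an axially symmetric solution of (\ref{tw}) with
$\nabla U\in L^2$ and $V(|1+U|^2)\in L^1$. It is nonconstant because it is a nonzero element of
$L^{2^*}(\R^N)$. Its regularity and its limit at infinity are given by Lemma \ref{reg}.
\hfill$\Box$

\end{document}
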